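\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\He}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Cay}{\operatorname{Cay}}
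\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}

\title[Dense embeddings into automorphism groups]{Dense embeddings of acylindrically hyperbolic and linear groups into automorphism groups of homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hull and Osin proved that a countable acylindrically hyperbolic group without nontrivial finite normal subgroups embeds densely in $S_\infty$. For the random graph and for Urysohn spaces, analogous results have been known for certain groups acting on trees. We show that every group covered by the Hull--Osin theorem embeds densely in the automorphism groups of the generic poset, the random graph, the Henson graphs and the rational Urysohn space. It also embeds densely in the homeomorphism group of the Cantor set and in the general linear group of countable dimension over a finite field. Apart from the Henson graphs and the unbounded Urysohn space, we obtain the same for countable Zariski dense subgroups of $\PGL_n(\R)$, such as $\PSL_n(\Z)$. All cases rest on one gluing lemma and the Baire category theorem.
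\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the countable dense subgroups of $\Aut(M)$, where $M$ is a countable ultrahomogeneous structure and $\Aut(M)$ carries the topology of pointwise convergence. An action of a group $\Gamma$ on $M$ is called \emph{homogeneous} if every isomorphism between finite substructures of $M$ is the restriction of an element of $\Gamma$. Dense embeddings of $\Gamma$ in $\Aut(M)$ are the same thing as faithful homogeneous actions.

Much is known when $\Gamma$ is free. Glass, McCleary and Rubin \cite{GMR} found a dense free subgroup of rank two in the automorphism group of the generic poset $\D$. G\l\k{a}b, Gordinowicz and Strobin \cite{GGS} did the same for all countably infinite ultrahomogeneous posets. Dense two-generated subgroups for many other structures are constructed in \cite{KR,KS}.

For groups with relations, the best understood case is that of a pure set, where homogeneous actions are called highly transitive. Hull and Osin \cite{HO} proved that a countable acylindrically hyperbolic group with no nontrivial finite normal subgroup embeds densely in $S_\infty$. This class includes non-elementary torsion-free hyperbolic groups, mapping class groups of closed surfaces of genus at least three, and $\operatorname{Out}(F_n)$ for $n\geq3$. Gelander, Glasner and Soifer \cite{GGSo} treated unbounded subgroups of $\operatorname{SL}_2$ over a local field.

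Less is known when $M$ has some structure. Fima, Moon and Stalder \cite{FMS} constructed faithful homogeneous actions on the random graph for free products and for some other groups acting on trees. Fima, Le Ma\^itre, Melleray and Moon \cite{FLMM} extended this to bounded Urysohn spaces, where they cover surface groups. For the unbounded rational Urysohn space $\U_0$ they cover free products of infinite groups. At the other extreme, Hall's universal locally finite group acts homogeneously on these spaces and on the Henson graphs \cite{EGLM}. These results leave open the problem whether the Hull--Osin theorem holds for the random graph, for Urysohn spaces and for similar structures. Since the methods of \cite{FMS,FLMM} need a tree, they do not apply to any group with property (T). We solve the problem affirmatively.

Most of our structures arise in one way. Let $U$ be a finite structure in a finite language, with at least two elements. Call $U$ \emph{injective} if, for every nonempty set $I$, every homomorphism from a substructure of $U^I$ to $U$ extends to $U^I$. The finite substructures of powers of $U$ then have a Fra\"iss\'e limit, which we denote by $M_U$. Here are the main examples.
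\begin{itemize}
\item If $U$ is the two-element chain, then $M_U$ is the generic poset $\D$.
\item If $U=\{0,\dots,k\}$ with the relations $|x-y|\leq r$, then $M_U$ is the Urysohn space with distances $0,\dots,k$. For $k=1$ this is a pure set, and for $k=2$ it is the random graph.
\item If $U=\{1,\dots,k,*\}$ with the $k$-ary relation which fails only on the permutations of $(1,\dots,k)$, then $M_U$ is the random $k$-uniform hypergraph. Here tuples with a repeated entry count as edges.
\item If $U$ is the two-element Boolean algebra, then $M_U$ is the countable atomless Boolean algebra, and $\Aut(M_U)=\Homeo(2^\omega)$.
\item If $U$ is a one-dimensional vector space over a finite field, then $M_U$ is the space of dimension $\aleph_0$ over that field.
\item If $U$ is the two-element semilattice or lattice, then $M_U$ is the generic semilattice or the generic distributive lattice.
\end{itemize}
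We also write $\U_1$ for the rational Urysohn space of diameter one, and $\He_n$ for the generic $K_n$-free graph of Henson.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable group which is either
\begin{itemize}
\item[(a)] acylindrically hyperbolic, with no nontrivial finite normal subgroup, or
\item[(b)] a Zariski dense subgroup of $\PGL_n(\R)$ for some $n\geq2$.
\end{itemize}
Then $\Gamma$ is isomorphic to a dense subgroup of $\Aut(M_U)$ for every finite injective $U$, and to a dense subgroup of $\Iso(\U_1)$.
\end{theorem}

\begin{theorem}\label{main2}
A group as in {\rm(a)} is also isomorphic to a dense subgroup of $\Iso(\U_0)$, and to a dense subgroup of $\Aut(\He_n)$ for every $n\geq3$.
\end{theorem}

When $M_U$ is a pure set, case (a) is the Hull--Osin theorem; our concern is with the other structures. For example, $\PSL_3(\Z)$ and every infinite torsion-free hyperbolic group with property (T) act homogeneously on $\D$ and on the random graph. They also act on the Cantor set transitively on the ordered partitions into $k$ nonempty clopen sets, for every $k$. In each case we show that faithful homogeneous actions are comeager in a suitable Polish space of actions.

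Our Baire category formulation is in the spirit of \cite[Theorems 2.1 and 2.2]{GGS}. There the Baire category theorem is applied in a subspace chosen so that a power of one generator can carry any finite set far away, after which partial isomorphisms on the two copies can be united. We cannot modify one generator at a time, because $\Gamma$ has relations. Instead we work with structures in which all translates of a finite set, apart from a small set of them, are already far from it. We pick a remote element $\gamma\in\Gamma$ and force it to extend a given partial isomorphism. This imposes a condition at every translate, and the main point is that these conditions can be satisfied one at a time. The idea of keeping track of a small subset of $\Gamma$ is taken from the small subgroups of \cite{HO}.

Sections \ref{secU}--\ref{secH} deal with the structures, for any group equipped with a suitable notion of smallness. Sections \ref{secAH} and \ref{secL} provide such a notion in cases (a) and (b). Together they prove both theorems.

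\section{Preliminaries}

Throughout, $\Gamma$ is a countably infinite group. Structures are nonempty, languages are countable, and finitely generated substructures are finite. A homomorphism preserves functions and relations. An embedding is an injective homomorphism which also preserves the negations of relations.

Fix a countable ultrahomogeneous structure $M$. A \emph{$\Gamma$-structure} is a countable structure $X$ whose finite substructures embed in $M$, together with an action of $\Gamma$ by automorphisms. A \emph{marking} of $X$ is a sequence $(x_i)_{i\in\N}$ such that the points $gx_i$, $g\in\Gamma$, generate $X$.

Up to isomorphism, a marked $\Gamma$-structure is determined by the quantifier-free types of the families $(gx_i)_{(g,i)\in I}$, where $I\subset\Gamma\times\N$ is finite. For each $I$ there are countably many possible types. A choice of types for all $I$ comes from a marked $\Gamma$-structure iff it is coherent and $\Gamma$-invariant. So the marked $\Gamma$-structures form a closed subset of a countable product of countable discrete spaces, and hence a Polish space. A basic neighbourhood is obtained by fixing the type for one $I$.

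Let $\C$ be a nonempty class of $\Gamma$-structures, let $X\in\C$, and let $F$ be a finite substructure of $X$. An \emph{$F$-modification} of $X$ is a structure $X'\in\C$ with an equivariant map $\varphi:X\to X'$ whose restriction to $F$ is an embedding. Let $\X(\C)$ be the closure of the set of all marked members of $\C$.

\begin{theorem}\label{general}
Assume that the following hold for every $X\in\C$ and every finite substructure $F\subset X$.
\begin{enumerate}
\item Every finite substructure of $M$ embeds in some $F$-modification of $X$.
\item Every $g\in\Gamma\setminus\{1\}$ moves a point of some $F$-modification of $X$.
\item For every isomorphism $p:A\to B$ between substructures of $F$ there are an $F$-modification $\varphi:X\to X'$ and $\gamma\in\Gamma$ such that $\gamma\varphi(a)=\varphi(p(a))$ for all $a\in A$.
\end{enumerate}
Then the structures which are isomorphic to $M$, and on which $\Gamma$ acts faithfully and homogeneously, form a comeager subset of $\X(\C)$.
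\end{theorem}

\begin{proof}
Consider the following countably many conditions on a marked $\Gamma$-structure. For each finite $C\subset M$, we require that $C$ embeds in it. For each $g\neq1$, we require that $g$ moves a point. For each pair $\bar a,\bar b$ of equally long finite tuples of terms in the $gx_i$, we require that either $\bar a,\bar b$ have different quantifier-free types, or $\gamma\bar a=\bar b$ for some $\gamma\in\Gamma$. Each condition defines an open set.

These sets are dense in $\X(\C)$. Indeed, take a marked $X\in\C$ and its neighbourhood given by $I$. In the third case we may assume that the terms $\bar a,\bar b$ involve only indices from $I$. Let $F$ be a finite substructure containing $x_i$ and $gx_i$ for all $(g,i)\in I$. Choose an $F$-modification $X'$ by (i), (ii) or (iii). Mark it by $x_i'=\varphi(x_i)$ for those $i$ which occur in $I$, and use the remaining indices to enumerate $X'$. Then $X'$ lies in the given neighbourhood and satisfies the required condition.

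A structure satisfying all the conditions has the same finite substructures as $M$, and $\Gamma$ acts on it faithfully and homogeneously. In particular it is ultrahomogeneous, so it is isomorphic to $M$ by Fra\"iss\'e's theorem.
\end{proof}

Next we describe what we need from the group. Let $T=T^{-1}$ be a subset of $\Gamma$ containing $1$, and let $\gamma\in\Gamma$. A \emph{$T$-reduced word} is an expression
\begin{equation}\label{word}
t_0\gamma^{\e_1}t_1\gamma^{\e_2}\cdots\gamma^{\e_m}t_m,\qquad m\geq0,\quad t_i\in T,\quad \e_i=\pm1,
\end{equation}
in which $t_i\neq1$ whenever $0<i<m$ and $\e_{i+1}=-\e_i$. The set of values of these words is denoted by $T[\gamma]$. It is symmetric and contains $T$. We say that $\gamma$ is \emph{$T$-remote} if no $T$-reduced word with $m\geq1$ has value $1$.

\begin{definition}
A \emph{system of small sets} is a family of subsets of $\Gamma$, called \emph{small}, which contains $\{1\}$, is closed under taking subsets, and satisfies the following.
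\begin{itemize}
\item[(S1)] If $T$ is small and $K$ is finite, then $K(T\cup T^{-1}\cup\{1\})K$ is small.
\item[(S2)] If $T$ is small, symmetric and contains $1$, then there is a $T$-remote element $\gamma$ such that $T[\gamma]$ is small.
\end{itemize}
The system is \emph{multiplicative} if $T^2$ is small whenever $T$ is.
\end{definition}

In Sections \ref{secU}--\ref{secH} we fix a system of small sets in $\Gamma$. The letter $T$ always denotes a symmetric set containing $1$.

\section{$M_U$ -- the limit of powers of a finite structure}\label{secU}

Let $U$ be a finite injective structure, and let $\V$ be the class of structures which embed in $U^I$ for some $I\neq\emptyset$. We write $X^*$ for the set of homomorphisms $X\to U$. It is a compact subset of $U^X$. A structure $X$ belongs to $\V$ iff $X^*\neq\emptyset$ and the members of $X^*$ separate points and detect every failure of a relation. By injectivity, if $X\in\V$, then every homomorphism from a substructure of $X$ to $U$ extends to $X$.

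\begin{proposition}
The finite members of $\V$ form a Fra\"iss\'e class, and finitely generated members of $\V$ are finite.
\end{proposition}

\begin{proof}
A substructure of $U^I$ generated by $k$ elements embeds in $U^J$ for some $J\subseteq U^k$, so it is finite. Let $B,C\in\V$ be finite. If they have a common substructure $A$, put $P=\{(f,h)\in B^*\times C^*:f|_A=h|_A\}$. By injectivity $P$ projects onto $B^*$ and onto $C^*$. Hence the evaluation maps embed $B$ and $C$ in $U^P$, and they agree on $A$. For joint embedding take $P=B^*\times C^*$.
\end{proof}

The injectivity of the examples in the Introduction is classical. For the chain and the semilattice, extend an up-set or a filter by taking its upward closure. For $\{0,\dots,k\}$, extend $f$ by $x\mapsto\min\{k,\min_y(f(y)+d(x,y))\}$. For hypergraphs, send all new points to $*$. For Boolean algebras and lattices use the prime filter theorem, and for vector spaces use a basis. The criterion for membership in $\V$ shows that in each case $\V$ is the whole class in question, the one-element Boolean algebra excepted.

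Let $Z$ be a countable $\Gamma$-set and let $P\subseteq U^Z$ be nonempty and $\Gamma$-invariant. Each $z\in Z$ gives an element $\hat z\in U^P$, defined by $\hat z(f)=f(z)$. These elements generate a $\Gamma$-structure $X(P)\in\V$, in which $g\hat z=\widehat{gz}$. Evaluation at any $f\in P$ is a homomorphism $X(P)\to U$.

\begin{definition}
Let $X\in\V$ be a $\Gamma$-structure. A finite set $F\subset X$ is \emph{$T$-free} if, whenever $S_1,S_2\subseteq\Gamma$ satisfy $S_1^{-1}S_2\cap T=\emptyset$ and $f_1,f_2\in X^*$, some $f\in X^*$ agrees with $f_1$ on $S_1F$ and with $f_2$ on $S_2F$. We call $X$ \emph{sparse} if there are a small set $T$ and a finite $T$-free set $F$ such that $\Gamma F$ generates $X$.
\end{definition}

If $F$ is $T$-free and a finite set $F'$ lies in the substructure generated by $KF$, where $K$ is finite, then $F'$ is $KTK^{-1}$-free. So by (S1), \emph{every} finite subset of a sparse structure is $T$-free for some small $T$. Let $\C_U$ be the class of sparse structures.

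The first lemma adds new points.

\begin{lemma}\label{add}
The class $\C_U$ is nonempty and satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{general}.
\end{lemma}

\begin{proof}
Let $X$ be sparse, as witnessed by $F$ and $T$, and let $C\in\V$ be finite. Put $Z=X\sqcup(\Gamma\times C)$. Let $P$ consist of the maps $Z\to U$ whose restrictions to $X$ and to each $\{g\}\times C$ are homomorphisms. These restrictions can be chosen independently, so $z\mapsto\hat z$ embeds $X$ and each copy of $C$ in $X(P)$.

Every homomorphism $X(P)\to U$ induces an element of $P$, and so it is the evaluation at that element. If $S_1^{-1}S_2\cap T=\emptyset$, then $S_1\cap S_2=\emptyset$. It follows that the image of $F\cup(\{1\}\times C)$ is $T$-free. Thus $X(P)$ is sparse, which gives (i). The same construction without $X$ shows that $\C_U\neq\emptyset$.

For (ii) take $C=U\times U$ and $c=(u,u')$ with $u\neq u'$. The two projections differ at $c$. Hence for $g\neq1$ some member of $P$ separates $(1,c)$ from $(g,c)$.
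\end{proof}

We turn to condition (iii). Fix a sparse structure $X$, a finite substructure $F$ such that $\Gamma F$ generates $X$, and a small set $T$ such that $F$ is $T$-free. Fix also an isomorphism $p:A\to B$ between substructures of $F$, and a $T$-remote element $\gamma$ such that $T[\gamma]$ is small. Let $P$ be the set of all $f\in X^*$ satisfying
\begin{equation}\label{eq}
f(g\gamma a)=f(gp(a))\qquad\text{for all }a\in A
\end{equation}
for every $g\in\Gamma$. This set is $\Gamma$-invariant.

An \emph{arc} is a pair $e=(g,\e)\in\Gamma\times\{\pm1\}$. It has source $s(e)=g$, target $r(e)=g\gamma^\e$ and reverse $\bar e=(g\gamma^\e,-\e)$. We attach the equations \eqref{eq} for a given $g$ to the arc $(g,1)$ and to its reverse. Thus the equations of $e$ involve only the values of $f$ on $s(e)F\cup r(e)F$.

Write $g\sim h$ if $g^{-1}h\in T$, and $g\sim S$ if $g\sim h$ for some $h\in S$. A \emph{path} is a sequence of arcs $e_1,\dots,e_m$, $m\geq1$, such that $r(e_i)\sim s(e_{i+1})$ and $e_{i+1}\neq\bar e_i$ for $i<m$. The reverse of a path is a path. A path \emph{joins} $g$ to $h$ if $g\sim s(e_1)$ and $r(e_m)\sim h$. In that case $g^{-1}h$ is the value of a $T$-reduced word with $m\geq1$, so
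\begin{equation}\label{join}
g^{-1}h\in T[\gamma]\quad\text{and}\quad g\neq h.
\end{equation}
In particular no path repeats an arc: if $e_i=e_j$ with $i<j$, then $e_i,\dots,e_{j-1}$ joins $s(e_i)$ to itself. We say that $e$ \emph{leads to} $S$ if there is a path with $e_1=e$ and $r(e_m)\sim S$.

\begin{lemma}\label{peel}
Let $S\subseteq\Gamma$, and let $E$ be a finite set of arcs closed under reversal. There is $E_0\subseteq E$, closed under reversal, such that
\begin{enumerate}
\item every arc of $E_0$ leads to $S$;
\item every $f\in X^*$ satisfying the equations of $E_0$ agrees on $SF$ with some member of $X^*$ satisfying the equations of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in E$ put $S_e=S\cup\{s(e'):e'\in E,\ e'\neq\bar e\}$. Suppose first that $r(e)\sim S_e$ for every $e\in E$. Then every path in $E$ either ends with an arc whose target is $\sim S$, or can be prolonged in $E$. Since paths do not repeat arcs, every arc of $E$ leads to $S$, and we take $E_0=E$.

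Otherwise fix $e\in E$ with $r(e)\not\sim S_e$. By induction on $|E|$ it suffices to prove (ii) with $E\setminus\{e,\bar e\}$ in place of $E_0$. So let $f_1\in X^*$ satisfy the equations of this set.

If $e=(g,1)$, then $g\gamma a\mapsto f_1(gp(a))$ is a homomorphism from $r(e)A$ to $U$. If $e=(g\gamma,-1)$, then $gb\mapsto f_1(g\gamma p^{-1}(b))$ is a homomorphism from $r(e)B$ to $U$. In either case extend it, by injectivity, to some $f_2\in X^*$. As $F$ is $T$-free, there is $f\in X^*$ which agrees with $f_1$ on $S_eF$ and with $f_2$ on $r(e)F$. The set $S_e$ contains $S$, the source of $e$, and both ends of every arc in $E\setminus\{e,\bar e\}$. Hence $f$ satisfies all the equations of $E$ and agrees with $f_1$ on $SF$.
\end{proof}

\begin{lemma}[Key Lemma]\label{key}
The set $P$ is nonempty and $X'=X(P)$ is sparse. The map $\varphi:x\mapsto\hat x$ is an equivariant homomorphism of $X$ onto $X'$. It is an embedding on $F$, and $\gamma\varphi(a)=\varphi(p(a))$ for $a\in A$.
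\end{lemma}

\begin{proof}
We first show that every $f_0\in X^*$ agrees on $F$ with a member of $P$. Apply Lemma \ref{peel} to $S=\{1\}$ and any finite $E$ closed under reversal. If $e\in E_0$, then both $e$ and $\bar e$ lead to $\{1\}$. Reversing the second path and overlapping the two paths at $e$, we obtain a path joining $1$ to $1$. This contradicts \eqref{join}. So $E_0=\emptyset$, and $f_0$ agrees on $F$ with a solution of the equations of $E$. By compactness of $X^*$, it agrees on $F$ with a member of $P$.

Thus $P\neq\emptyset$. The members of $P$ separate the points of $F$ and detect all failures of relations in $F$, so $\varphi$ is an embedding on $F$. The other properties of $\varphi$ are immediate from the definition of $P$.

It remains to show that $\varphi(F)$ is $T[\gamma]$-free. The composition of a homomorphism $X'\to U$ with $\varphi$ belongs to $P$, so we may identify $(X')^*$ with $P$. Let $f_1,f_2\in P$ and $S_1^{-1}S_2\cap T[\gamma]=\emptyset$. By \eqref{join}, no path joins a point of $S_1$ to a point of $S_2$. Take a finite $E$ closed under reversal, and let $E_0$ be given by Lemma \ref{peel} for $S=S_1\cup S_2$.

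Let $e\in E_0$. If $e$ leads to $S_i$ and $\bar e$ leads to $S_j$, then a path joins a point of $S_j$ to a point of $S_i$, so $i=j$. Hence $e$ and $\bar e$ lead to exactly one of $S_1,S_2$, and to the same one. Call its index the \emph{colour} of $e$, and put
\[
S_i'=S_i\cup\{s(e):e\in E_0\text{ has colour }i\}.
\]
We claim that $g\not\sim h$ for $g\in S_1'$ and $h\in S_2'$. If $g\in S_1$ and $h\in S_2$, this holds because $T\subseteq T[\gamma]$. If $g\in S_1$, $h=s(e')$ with $e'$ of colour $2$, and $g\sim h$, then a path starting with $e'$ joins $g$ to a point of $S_2$. This is impossible, and so is the symmetric case. Finally, suppose that $s(e)\sim s(e')$, where $e$ has colour $1$ and $e'$ has colour $2$. Reverse a path which leads from $e$ to $S_1$, and follow it by a path which leads from $e'$ to $S_2$. Since $e'\neq e$, the result is a path, and it joins a point of $S_1$ to a point of $S_2$. This proves the claim.

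As $F$ is $T$-free, some $f\in X^*$ agrees with $f_1$ on $S_1'F$ and with $f_2$ on $S_2'F$. Both ends of an arc of colour $i$ lie in $S_i'$, and $f_i\in P$. So $f$ satisfies the equations of $E_0$. By Lemma \ref{peel} we can change $f$ outside $SF$ so that it satisfies those of $E$. By compactness, some member of $P$ agrees with $f_1$ on $S_1F$ and with $f_2$ on $S_2F$.
\end{proof}

In condition (iii) we are free to enlarge $F$. So Theorem \ref{general} and Lemmas \ref{add} and \ref{key} give the following.

\begin{corollary}\label{corU}
Faithful homogeneous actions of $\Gamma$ on $M_U$ are comeager in $\X(\C_U)$.
\end{corollary}

\section{$\U_0$ and $\U_1$ -- the rational Urysohn spaces}\label{secM}

For a positive integer $q$ and a positive $R\in\frac1q\Z$, let $U_{q,R}=\{0,\frac1q,\dots,R\}$, with the relations $|x-y|\leq r$ for $r\in U_{q,R}$. The corresponding class $\V$ consists of the metric spaces with distances in $U_{q,R}$, and homomorphisms are $1$-Lipschitz maps. In such a $\Gamma$-space, a finite set $F$ is $T$-free iff
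\begin{equation}\label{metric}
\{g\in\Gamma:d(F,gF)<R\}\subseteq T.
\end{equation}
Indeed, $1$-Lipschitz maps to $U_{q,R}$ defined on two sets at distance $R$ can be united and then extended. For the converse, apply $T$-freeness to the constant maps $0$ and $R$. In particular, a sparse space remains sparse when $q$ is replaced by a multiple.

For $\U_0$ we must also be able to increase $R$.

\begin{lemma}\label{raise}
Assume that the system of small sets is multiplicative. Let $(X,d)$ be sparse for $U_{q,R}$, let $F\subset X$ be finite, and let $R\leq R'\in\frac1q\Z$. There is an invariant metric $d'$ on $X$ which agrees with $d$ on $F$ and is sparse for $U_{q,R'}$.
\end{lemma}

\begin{proof}
We may assume that $F$ meets every orbit. Let $T$ be a small set satisfying \eqref{metric}. Call a pair $(x,y)$ a \emph{step} if $d(x,y)<R$, or if $x,y\in hF$ for some $h\in\Gamma$. Let $d'(x,y)$ be the minimum of $R'$ and the $d$-lengths of all chains of steps from $x$ to $y$. Then $d'$ is an invariant metric with values in $U_{q,R'}$. We have $d'\geq d$, with equality on $F$.

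If $(x,y)$ is a step with $x\in gF$ and $y\in g'F$, then $g^{-1}g'\in T^2$ by \eqref{metric}. A chain of length less than $R'$ has fewer than $qR'$ steps between distinct points. Therefore $d'(F,gF)<R'$ implies $g\in T^{2qR'}$, and this set is small.
\end{proof}

Let $\C_1$ be the union of the classes $\C_{U_{q,1}}$, and let $\C_0$ be the union of all the classes $\C_{U_{q,R}}$. Conditions (ii) and (iii) of Theorem \ref{general} hold within each of these classes. For (i), we first refine $q$ and, for $\C_0$, increase $R$ by Lemma \ref{raise}, until $U_{q,R}$ contains the distances of the given finite space. Then we apply Lemma \ref{add}. This proves the following.

\begin{corollary}\label{corM}
Faithful homogeneous actions of $\Gamma$ on $\U_1$ are comeager in $\X(\C_1)$. If the system of small sets is multiplicative, then faithful homogeneous actions on $\U_0$ are comeager in $\X(\C_0)$.
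\end{corollary}

\section{$\He_n$ -- the Henson graphs}\label{secH}

In this section the system of small sets is multiplicative and $n\geq3$. We regard graphs as metric spaces with distances in $U=\{0,1,2\}$, adjacent vertices being at distance $1$. Let $\C^n$ be the class of sparse $K_n$-free $\Gamma$-graphs. For graphs, the construction in Lemma \ref{add} is a disjoint union of $X$ and freely permuted copies of $C$. So $\C^n$ is nonempty and satisfies conditions (i) and (ii) of Theorem \ref{general} for $M=\He_n$.

\begin{lemma}[Key Lemma]\label{keyH}
Let $X\in\C^n$, and let $F$ be a finite set which meets every orbit and is $T$-free, where $T$ is small. Let $p:A\to B$ be an isomorphism between induced subgraphs of $F$. Apply Lemma \ref{key} with $T^6$ in place of $T$. Then the resulting graph $X'$ is $K_n$-free.
\end{lemma}

\begin{proof}
Identify $g\gamma a$ with $gp(a)$ for all $g\in\Gamma$ and $a\in A$, and join two distinct classes if they have adjacent representatives. The homomorphisms from this quotient graph to $U$ correspond exactly to the members of $P$. So the quotient is $X'$.

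Let $L=\Gamma*\langle\tau\rangle$, and let $N$ be the kernel of the retraction $L\to\Gamma$ which sends $\tau$ to $\gamma$. Form a graph $Y$ from the induced $L$-graph $L\times_\Gamma X$ by identifying $w\tau a$ with $wp(a)$ for all $w\in L$ and $a\in A$. Then $X'=N\backslash Y$.

The graph $Y$ is the union of the copies $wX$, indexed by the vertices $w\Gamma$ of the Bass--Serre tree of $L$, regarded as an HNN extension of $\Gamma$. Adjacent copies $wX$ and $w\tau X$ are freely amalgamated over the \emph{gluing set} $wB=w\tau A$. Consequently every copy is an induced subgraph, every clique lies in one copy, and each gluing set separates the copies on its two sides. In particular $Y$ is $K_n$-free.

We claim that no walk of length at most $3$ in $Y$ connects a vertex $y$ to $wy$, where $w\in N\setminus\{1\}$. Suppose otherwise. As $N$ is normal, we may assume that $y\in F$. Write $w$ in normal form, $w=g_0\tau^{\e_1}g_1\cdots\tau^{\e_m}g_m$. Here $m\geq1$, because $N\cap\Gamma=\{1\}$.

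Put $w_0=1$ and $w_{i+1}=w_ig_i\tau^{\e_{i+1}}$. The copies $w_0X,\dots,w_mX$ lie along a geodesic of the tree. The gluing set between $w_iX$ and $w_{i+1}X$ is contained in $w_ig_iF\cap w_{i+1}F$. The walk starts in $w_0F$, ends in $w_mg_mF$ and meets all these gluing sets. After translating, we get for each $i$ a walk in $Y$ of length at most $3$ from $F$ to $g_iF$.

Consider two consecutive visits $z\in gF$ and $z'\in g'F$ of such a walk to the copy $X$. Either $z,z'$ are adjacent in $X$, or the walk leaves $X$ and returns through one gluing set, so that $z,z'\in hF$ for some $h\in\Gamma$. By \eqref{metric}, in both cases $g^{-1}g'\in T^2$. Hence $g_i\in T^6$ for every $i$. So the image of $w$ in $\Gamma$ is a $T^6$-reduced word with $m\geq1$ and value $1$. This is impossible, since $\gamma$ is $T^6$-remote.

Now take a clique in $X'$. Lift one of its vertices to $y_0\in Y$, and lift the others to neighbours $y_j$ of $y_0$. For distinct $i,j\neq0$, the vertex $y_i$ is adjacent to $wy_j$ for some $w\in N$. The walk $y_j,y_0,y_i,wy_j$ and the claim show that $w=1$. Thus the clique lifts to $Y$, and it has fewer than $n$ vertices.
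\end{proof}

Together with Theorem \ref{general}, this yields the following.

\begin{corollary}\label{corH}
If the system of small sets is multiplicative, then faithful homogeneous actions of $\Gamma$ on $\He_n$ are comeager in $\X(\C^n)$.
\end{corollary}

\section{Acylindrically hyperbolic groups}\label{secAH}

Let $\Gamma$ be as in case (a) of Theorem \ref{main}. Call a symmetric generating set $\A$ \emph{good} if $\Cay(\Gamma,\A)$ is hyperbolic and the action of $\Gamma$ on it is acylindrical and non-elementary. Good generating sets exist by \cite[Theorem 1.2]{Osin}. Following the definition of small subgroups in \cite{HO}, we call a subset of $\Gamma$ \emph{small} if it is contained in a good generating set.

We recall a definition from \cite{DGO}. Given subgroups $H_1,\dots,H_k$ and a symmetric set $\A$, consider the Cayley graph over the disjoint union $\A\sqcup H_1\sqcup\dots\sqcup H_k$. For $h,h'\in H_i$, let $\hat d_i(h,h')$ be the length of a shortest path from $h$ to $h'$ which uses no $H_i$-labelled edge between elements of $H_i$. The family is \emph{hyperbolically embedded with respect to $\A$} if this graph is connected and hyperbolic and all $\hat d_i$-balls are finite. We use three published facts.

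\begin{itemize}
\item[(A)] \cite[Section 5]{Hull} If $\A$ is good and $\Gamma$ has no nontrivial finite normal subgroup, then for every $k$ there are infinite cyclic subgroups $H_1,\dots,H_k$, generated by pairwise non-commensurable elements, which are hyperbolically embedded with respect to $\A$.
\item[(B)] \cite[Lemma 4.21]{DGO} For a hyperbolically embedded family there is a constant $D$ with the following property. Suppose that a word has no two consecutive letters from $\A$, and that $\hat d_i(1,h)>D$ for each of its letters $h\in H_i$. Suppose also that it has no subword $hh'$ or $hxh'$ in which $h,h'$ are letters from the same $H_i$ and $x$ is a letter from $\A$ representing an element of $H_i$. Then the word labels a $(4,1)$-quasi-geodesic. In particular, if it has at least two letters, its value is not $1$.
\item[(C)] \cite{Osin}; see \cite[Lemmas 2.12, 2.13 and the proof of Proposition 2.11]{HO}. Let $H$ be an infinite proper subgroup which is hyperbolically embedded with respect to $\A'$. Then one good generating set contains the values of all words in $\A'$ which label $(4,1)$-quasi-geodesics in $\Cay(\Gamma,\A'\sqcup H)$.
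\end{itemize}

\begin{proposition}\label{propAH}
The small subsets of $\Gamma$ form a multiplicative system of small sets.
\end{proposition}

\begin{proof}
Adding a symmetric set of bounded word length to a good generating set changes the word metric in a bi-Lipschitz way, so the new set is again good. This gives (S1) and multiplicativity.

For (S2), let $T\subseteq\A$ with $\A$ good, and take $H_1,\dots,H_4$ from (A). These subgroups intersect pairwise trivially. Choose $a\in H_1$, $b\in H_2$ and $c\in H_3$ at relative distance greater than $D$ from $1$, and put $\gamma=abc$.

Spell a $T$-reduced word \eqref{word} in the letters $a^{\pm1},b^{\pm1},c^{\pm1}$ and $t_i\in\A$, omitting those $t_i$ which equal $1$. Condition (B) can fail only at a subword $ctc^{-1}$ with $t\in H_3\setminus\{1\}$, or at a subword $a^{-1}ta$ with $t\in H_1\setminus\{1\}$. Replace each such subword by the letter $t$. This does not change the value, because $H_1$ and $H_3$ are abelian. The new neighbours of $t$ are letters $b^{\pm1}$, and $t\notin H_2$. So the new word satisfies the assumptions of (B). If $m=1$ it has at least three letters, and in general it keeps all $m$ letters $b^{\pm1}$. Hence $\gamma$ is $T$-remote.

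By definition, $H_4$ is hyperbolically embedded with respect to $\A'=\A\sqcup H_1\sqcup H_2\sqcup H_3$. We have just seen that every element of $T[\gamma]$ is the value of a word in $\A'$ which labels a $(4,1)$-quasi-geodesic in $\Cay(\Gamma,\A'\sqcup H_4)$. By (C), the set $T[\gamma]$ is small.
\end{proof}

Corollaries \ref{corU}, \ref{corM} and \ref{corH} now give case (a) of Theorem \ref{main}, and Theorem \ref{main2}.

\section{Linear groups}\label{secL}

Let $\Gamma$ be a countable Zariski dense subgroup of $\PGL_n(\R)$. It acts faithfully by conjugation on $V=\mathfrak{sl}_n(\R)$ and preserves the form $\langle x,y\rangle=\tr(xy)$. We give $V$ the Euclidean norm $\|x\|=\tr(xx^{\top})^{1/2}$. For $g\in\Gamma$, let $\|g\|$ be its operator norm on $V$, and let $\kappa(g)=\|\wedge^2g\|/\|g\|^2$. The singular value decomposition gives unit vectors $g^+,g^-$ with
\begin{equation}\label{svd}
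\Big\|\frac{g}{\|g\|}-\langle\,\cdot\,,g^-\rangle g^+\Big\|=\kappa(g).
\end{equation}
The adjoint of $g$ with respect to the form is $g^{-1}$, and passing to adjoints preserves singular values. So $\|g^{-1}\|=\|g\|\geq1$ and $\kappa(g^{-1})=\kappa(g)\geq\|g\|^{-2}$, and we may take $(g^{-1})^\pm=g^\mp$.

We represent points of $\mathbb P(V)$ by unit vectors. The following facts can be found in \cite[Chapters 4, 6 and 14]{BQ}. The action on $V$ is strongly irreducible and proximal. There is a unique minimal closed invariant set $\Lambda\subseteq\mathbb P(V)$, and it contains the attracting lines of all proximal elements. It lies in the variety $\mathcal F$ of lines spanned by nilpotent matrices of rank one. Fix a probability measure on $\Gamma$ with full support and a finite exponential moment. It has a unique stationary measure $\nu$ on $\mathbb P(V)$. The support of $\nu$ is $\Lambda$, and $\Gamma$ preserves the $\nu$-null sets. By Guivarc'h's regularity theorem \cite[Theorem 14.1]{BQ}, there are $C,\alpha>0$ such that
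\begin{equation}\label{holder}
\nu\{x:|\langle x,y\rangle|\leq\rho\}\leq C\rho^\alpha\qquad\text{for all unit vectors }y\text{ and all }\rho>0.
\end{equation}

\begin{lemma}\label{generic}~
\begin{enumerate}
\item If $g\in\Gamma\setminus\{1\}$, then $\langle gx,x\rangle\neq0$ for $\nu$-almost every $x$.
\item For $v,w\in\Lambda$ and $\eta>0$ there is $\gamma\in\Gamma$ such that $\gamma/\|\gamma\|$ is within $\eta$ of one of the operators $\pm\langle\,\cdot\,,w\rangle v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Furstenberg's argument, $\nu$ vanishes on proper algebraic subsets of $\mathcal F$. Indeed, consider the irreducible algebraic subsets which have positive measure and the least possible dimension. Those of largest measure form a finite family, which is $\Gamma$-invariant by stationarity. By Zariski density its union is $\mathcal F$.

Now let $x=z\otimes\ell$, where $z\in\R^n$ and $\ell$ is a functional with $\ell(z)=0$. Then $\langle gx,x\rangle=\ell(gz)\ell(g^{-1}z)$. If $z$ is not an eigenvector of $g$, we can choose $\ell$ so that this is nonzero.

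(ii) The pairs $(v,w)\in\Lambda^2$ for which the assertion holds with every $\eta$ form a closed $\Gamma\times\Gamma$-invariant set. Taking powers of a proximal element shows that it is nonempty. By minimality it is all of $\Lambda^2$.
\end{proof}

Call $T\subseteq\Gamma$ \emph{small} if
\begin{equation}\label{small}
\sum_{t\in T}\kappa(t)^\alpha<\infty
\qquad\text{and}\qquad
\inf_{t\in T\cup T^{-1}}\frac{\|tx\|}{\|t\|}>0\quad\text{for $\nu$-almost every }x.
\end{equation}

\begin{proposition}\label{propL}
These sets form a system of small sets.
\end{proposition}

\begin{proof}
Multiplication by a fixed element changes norms and $\kappa$ by bounded factors and preserves null sets. This gives (S1). To prove (S2), let $T$ be small, symmetric and contain $1$. We use a quantitative form of the ping-pong argument of Tits.

\emph{Choice of $\gamma$.} Take a $\nu\otimes\nu$-typical pair $(v_1,v_{-1})\in\Lambda^2$. There is $c\in(0,1]$ such that
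\begin{equation}\label{trans}
|\langle tv_\e,v_{-\delta}\rangle|\geq c\|t\|\qquad\text{for }t\in T\text{ and }\e,\delta=\pm1,\text{ unless }\delta=-\e\text{ and }t=1.
\end{equation}
Indeed, each of these numbers is nonzero, by Lemma \ref{generic}(i), \eqref{holder} and Fubini's theorem. By \eqref{small} there is $c_0>0$ with $\|tv_{\pm1}\|\geq c_0\|t\|$ for all $t\in T$. Applying \eqref{svd} to $t$ and to $t^{-1}$, we see that $|\langle v_\e,t^-\rangle|$ and $|\langle t^+,v_{-\delta}\rangle|$ are at least $c_0-\kappa(t)$. Since $\kappa(t)\to0$ on $T$, the ratio $|\langle tv_\e,v_{-\delta}\rangle|/\|t\|$ is at least $c_0^2/2$ for all but finitely many $t$. This proves \eqref{trans}.

Let $\eta>0$ be sufficiently small in terms of $c$ and $T$. By Lemma \ref{generic}(ii), and by passing to adjoints, there is $\gamma$ such that $\gamma^\delta/\|\gamma\|$ is within $\eta$ of $\pm\langle\,\cdot\,,v_{-\delta}\rangle v_\delta$ for $\delta=\pm1$. Then $\kappa(\gamma)\leq\eta$ and $\|\gamma\|\geq\eta^{-1/2}$.

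\emph{Norms of reduced words.} Say that $y\neq0$ is \emph{$\rho$-close} to a unit vector $v$ if $y/\|y\|$ is within $\rho$ of $v$ or of $-v$. Let $y$ be $c/2$-close to $v_\e$, and let $t,\delta$ be as in \eqref{trans}. Then
\begin{equation}\label{step}
|\langle ty,v_{-\delta}\rangle|\geq\tfrac c2\|t\|\|y\|.
\end{equation}
For $\eta\leq c^2/32$ it follows that $\gamma^\delta ty$ is $c/8$-close to $v_\delta$ and has norm at least $\frac c4\|\gamma\|\|t\|\|y\|$. Taking $\delta=\e$ in \eqref{step}, we also get $\|ty\|\geq\frac c2\|t\|\|y\|$ for every $t\in T$.

Let $u$ be a $T$-reduced word \eqref{word} with $m\geq1$. Applying these estimates from right to left, starting at $v_{\e_m}$, we obtain
\begin{equation}\label{norm}
\|uv_{\e_m}\|\geq(c/4)^{m+1}\|\gamma\|^m\prod_i\|t_i\|\geq(c/4)^{m+1}\|u\|.
\end{equation}
For small $\eta$ this forces $\|u\|>1$, so $\gamma$ is $T$-remote. Since $\|\wedge^2(\cdot)\|$ is submultiplicative, \eqref{norm} also gives
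\begin{equation}\label{gap}
\kappa(u)\leq(4/c)^{2m+2}\eta^m\prod_i\kappa(t_i).
\end{equation}
So for small $\eta$ the sum of $\kappa(u)^\alpha$ over all $T$-reduced words is bounded by a convergent geometric series. This is the first condition in \eqref{small} for $T[\gamma]$.

\emph{The second condition.} Let $W$ be the set of $T$-reduced words with $m\geq1$ and $t_0=1$. For $q\in W$, write $\e(q)$ for the exponent of its first letter. Take $\eta$ so small that $2(4/c)^{3m+3}\eta^m\leq c/8$ for all $m\geq1$. The vector $qv_{\e_m}$ is $c/8$-close to $v_{\e(q)}$. By \eqref{svd}, \eqref{norm} and \eqref{gap} it is also $c/8$-close to $q^+$. Therefore
\begin{equation}\label{plus}
q^+\text{ is }c/4\text{-close to }v_{\e(q)},\qquad\text{and}\qquad\kappa(q)\leq c/8.
\end{equation}

Call $q\in W$ \emph{regular} for a unit vector $x$ if $|\langle x,q^-\rangle|\geq8\kappa(q)/c$. In that case $y=qx$ is $c/4$-close to $q^+$, and hence $c/2$-close to $v_{\e(q)}$. We claim that then every $T$-reduced word $u$ with suffix $q$ satisfies
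\begin{equation}\label{suffix}
\frac{\|ux\|}{\|u\|}\geq\frac c8\cdot\frac{\|qx\|}{\|q\|}.
\end{equation}
If $u=tq$, this follows from $\|ty\|\geq\frac c2\|t\|\|y\|$. Otherwise $u=q'tq$, where $q'$ ends with a letter $\gamma^\delta$. By \eqref{plus} applied to $(q')^{-1}$, the vector $(q')^-$ is $c/4$-close to $v_{-\delta}$. Now \eqref{step} gives $|\langle ty,(q')^-\rangle|\geq\frac c4\|t\|\|y\|$. By \eqref{svd} we get $\|q'ty\|\geq\frac c8\|q'\|\|t\|\|y\|$, and \eqref{suffix} follows.

By \eqref{holder} and the Borel--Cantelli lemma, for almost every $x$ only finitely many words in $W$ are not regular. Let $Q$ consist of these words and the empty word. By \eqref{small} and the invariance of null sets, we may also assume that
\[
\beta=\inf\Big\{\frac{\|tq_0x\|}{\|t\|\|q_0\|}:t\in T,\ q_0\in Q\Big\}>0.
\]
Let $u$ be any $T$-reduced word. If it has no regular suffix in $W$, then $u=tq_0$ with $q_0\in Q$, and $\|ux\|\geq\beta\|u\|$. Otherwise its shortest regular suffix has the form $q=\gamma^{\pm1}tq_0$ with $q_0\in Q$. Then $\|qx\|\geq\beta\|\gamma\|^{-2}\|q\|$, and \eqref{suffix} gives $\|ux\|\geq\frac c8\beta\|\gamma\|^{-2}\|u\|$. Hence $T[\gamma]$ is small.
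\end{proof}

Corollaries \ref{corU} and \ref{corM} now give case (b) of Theorem \ref{main}.

\section{Remarks}

\begin{remark}
The assumption on finite normal subgroups cannot be dropped. A finite normal subgroup of a dense subgroup is normal in the ambient group. The automorphism groups of $\D$, of the random graph and of the Cantor set are infinite and simple \cite{GMR,Truss,And}. So a countable acylindrically hyperbolic group embeds densely in any one of them if and only if it has no nontrivial finite normal subgroup.
\end{remark}

\begin{remark}
By the classification of Lachlan and Woodrow \cite{LW}, our theorems cover, for groups as in (a), all countably infinite ultrahomogeneous graphs with primitive automorphism group. They do not extend to all ultrahomogeneous structures. For instance, $\Aut(\Q,<)$ is torsion-free, while $\PSL_2(\Z)$ satisfies both (a) and (b).
\end{remark}

\begin{remark}
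We do not know whether Theorem \ref{main2} holds in case (b), since we have not constructed a multiplicative system of small sets there. Our method also does not reach the unitary group of $\ell^2$ or the automorphism group of a standard probability space. Lemma \ref{peel} produces solutions of \eqref{eq} which are not invariant, and we recover invariance by passing to a power of $U$. We know of no substitute for this step in those two cases.
\end{remark}

\end{document}
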